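\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\NE}{\overline{NE}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Base point freeness for $3$-folds over imperfect fields]
{A short proof of base point freeness for $3$-folds over imperfect fields}
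\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Waldron's base point free theorem for klt threefolds
over an arbitrary field of characteristic $p>5$. An elementary inequality on
ruled surfaces takes the place of the ACC theorems and the auxiliary minimal
model programs in the original argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Log Minimal Model Program (LMMP) for threefolds in characteristic $p>5$ was
established over algebraically closed fields in \cite{HX,CTX,Bir,BW}, building
on work of Keel \cite{Keel}. Over imperfect fields, Das and Waldron \cite{DW}
obtained the birational part of the program, including base point freeness for
big divisors. Threefolds which map onto a base of positive dimension were
treated in \cite{BMP}. This left open base point freeness for non-big divisors
on a threefold over an imperfect field, which was settled by Waldron
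\cite[Theorem 1.1]{Wal}. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Base point free theorem]\label{thm:bpf}
Let $K$ be any field of characteristic $p>5$, and $(X,B)$ a projective
$\Q$-factorial klt pair of dimension three over $K$, with $\R$-boundary. Then
every nef $\R$-divisor $L$ for which $L-(K_X+B)$ is nef and big is semi-ample.
\end{theorem}

This is the result from which the existence of Mori fibre spaces is derived in
\cite{Wal}. We do not revisit that deduction.

Since \cite{CTX}, the approach to such statements has been through the nef
reduction map of $L$. The hard case is when its target $Z$ is a surface: $L$
then comes from a nef divisor $D$ on $Z$, and one has to prove that $D$ is big.
In \cite[Theorem 6.3]{Wal}, which follows \cite{BW}, this is done by perturbing
the boundary and running several minimal model programs. Controlling them
requires ACC for log canonical thresholds, global ACC for surfaces over
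imperfect fields, and estimates for extremal curves which persist under flips.
These occupy \cite[Sections 3 and 5]{Wal}. We need none of them, and prove that
$D$ is big by computing intersection numbers.

The closest precedent for our argument is due to Witaszek. Over an
algebraically closed field of characteristic $p>2$, he proves that $D$ is big
without using flips \cite[Theorem 6]{Wit}, by means of a weak canonical bundle
formula which extends that of \cite{CTX}. His formula is for log canonical
pairs, and our pair need not remain log canonical over $\overline K$. We use no
canonical bundle formula, but we borrow from \cite{Wit} the idea of applying
adjunction to a horizontal divisor. Our other tool is a variant of Hartshorne's
computation of self-intersection numbers on ruled surfaces \cite{Har}.

From the threefold LMMP we quote the cone theorem and the big case of base
point freeness from \cite{DW}, and small $\Q$-factorialisations and the
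relative case from \cite{BMP}. All four precede \cite{Wal} and are also used
there. No result of \cite{Wal} is assumed.

\subsection{Outline of the proof}

Suppose that $Z$ is a surface and $D^2=0$, and ignore for now the passage to
$\overline K$. Neither $Z$ nor any prime divisor $S\subset X$ which dominates
$Z$ is covered by curves of degree zero. By Riemann--Roch this gives
$K_Z\cdot D\geq0$ and, after adjunction, $L\cdot S^2>0$. So if $N$ is the sum
of $L-(K_X+B)$ and the horizontal part of the boundary, then $N$ behaves like a
nef and big divisor for the pairing $(M,M')\mapsto L\cdot M\cdot M'$. The
inequality of Section~\ref{sec:ruled} then yields the contradiction
\[
4K_Z\cdot D\leq L\cdot(2K_X+N)\cdot N\leq -L\cdot N^2<0.
\]
This is carried out in Section~\ref{sec:goodness}. The coefficients of $B$
matter only for adjunction, which we perform on $X$ itself, so it does no harm
that they may grow after base change.

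As in \cite{Wal}, Keel's theorem now provides a morphism from $X$ to an
algebraic space. In Section~\ref{sec:bpf} we finish by applying the relative
theorem on an \'etale cover of that space, and we treat the case $L\equiv0$.
Up to that point the divisors are rational and the ground field is large and
separably closed. Section~\ref{sec:fields} contains the standard reductions
which remove these assumptions.

\section{Preliminaries}

All fields have characteristic $p>5$. Varieties are integral, but possibly not
geometrically integral. A \emph{contraction} is a proper morphism $f$ with
$f_*\sO=\sO$. A curve $\Gamma$ is \emph{$L$-trivial} if $L\cdot\Gamma=0$. An
$\R$-divisor is \emph{semi-ample} if it is $\R$-linearly equivalent to a
non-negative combination of base point free Cartier divisors. We use projective
log resolutions in dimension at most three, see \cite[Proposition 2.14]{BMP}.

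\subsection{Base change and adjunction}

\begin{theorem}[{\cite[Theorem 1.1, Lemmas 2.2 and 2.5]{Tan},
\cite[Lemma 1.4]{Keel}}]\label{thm:base_change}
Let $X$ be a normal $\Q$-factorial projective variety over a separably closed
field $K=H^0(X,\sO_X)$. Let $Y$ be the normalisation of
$(X\otimes_K\overline K)_{\mathrm{red}}$, with morphism $\pi:Y\to X$. Then
$\pi$ is a universal homeomorphism, $Y$ is $\Q$-factorial,
$\pi^*:\Pic(X)_\Q\to\Pic(Y)_\Q$ is bijective, and
$\pi^*K_X\sim_\Q K_Y+\Theta$ for some $\Theta\geq0$.
\end{theorem}

Intersection numbers on a subvariety of $X$ and on its reduced preimage in $Y$
agree up to a positive factor. In particular $\pi^*$ preserves and reflects
nefness, bigness and ampleness of nef divisors, and we may identify $\NE(X)$
with $\NE(Y)$.

If $S$ is a prime divisor on a normal $\Q$-factorial variety $X$ over any
field, and $S^\nu$ is its normalisation, then by
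\cite[Definition 4.2 and Proposition 4.5]{Kol} we have
\begin{equation}\label{eq:adjunction}
(K_X+S)|_{S^\nu}\sim_\Q K_{S^\nu}+\Diff\quad\text{with }\Diff\geq0.
\end{equation}

\subsection{Divisors endowed with a map}

\begin{definition}
A nef $\Q$-Cartier divisor $L$ on a projective variety $X$ is \emph{endowed
with a map (EWM)} if there is a contraction $g:X\to V$ to a proper algebraic
space such that, for each subvariety $S\subset X$, we have $\dim g(S)<\dim S$
exactly when $L^{\dim S}\cdot S=0$. We call $g$ the \emph{associated map}.
\end{definition}

This property depends only on the numerical class of $L$.

\begin{theorem}[\cite{Keel}]\label{thm:keel}
Let $L$ be a nef $\Q$-Cartier divisor on a normal projective variety $X$.
\begin{enumerate}
\item If $X$ is a surface and $L$ is big, then $L$ is EWM.
\item If $L$ is EWM, so is its pullback by any projective morphism
$\phi:W\to X$. The converse holds if $\phi$ is birational.
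\item In the situation of Theorem~\ref{thm:base_change}, $L$ is EWM if
$\pi^*L$ is.
\item If $L$ is EWM with associated map $X\to V$, and a positive multiple of
$L$ is pulled back from a line bundle on $V$, then $L$ is semi-ample.
\end{enumerate}
\end{theorem}

\begin{proof}
In the numbering of \cite{Keel}, (1) is 1.9.1, (3) combines 1.5 and 2.2, (4) is
1.3, and the first half of (2) is 1.0(4). For the converse in (2), the map
associated to $\phi^*L$ contracts the fibres of $\phi$. It therefore factors
through $X$ by the rigidity lemma, and 2.8 applies.
\end{proof}

\subsection{Nef reduction maps}

We need these only over algebraically closed fields. In the next two statements
$Y$ is a normal projective variety over an uncountable algebraically closed
field, and $M$ is a nef $\Q$-Cartier divisor on $Y$.

\begin{theorem}[{\cite{BCE}, \cite[Theorem 2.9]{CTX}}]\label{thm:nef_red}
There are a dense open subset $Y^\circ\subset Y$ and a contraction
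$f:Y^\circ\to U$ such that $M$ is numerically trivial on a very general fibre
of $f$, and every $M$-trivial curve through a very general point of $Y$ lies in
a fibre of $f$.
\end{theorem}

The map $f$ is the \emph{nef reduction map}, and $n(M)=\dim U$ is the \emph{nef
dimension}.

\begin{theorem}[{\cite[Theorem 1.11]{Bir}, cf.\ \cite[Theorem 1.4]{CTX}}]
\label{thm:rational_curves}
Suppose that $M\sim_\Q K_Y+\Delta+A$, where $\Delta\geq0$ and $A$ is ample. If
$M$ is not big, then a general point of $Y$ lies on an $M$-trivial rational
curve. In particular $n(M)<\dim Y$.
\end{theorem}

Note that there is no condition on the coefficients of $\Delta$.

\subsection{Log minimal model program}

A quasi-projective klt threefold pair has a small projective
$\Q$-factorialisation by \cite[Corollary 9.21]{BMP}. The other results we need
are the following three.

\begin{theorem}[{\cite[Theorem 1.1]{DW}}]\label{thm:cone}
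Let $(X,B)$ be a projective $\Q$-factorial klt threefold pair over an
$F$-finite field, and $H$ an ample $\Q$-divisor. Then there are finitely many
curves $C_1,\dots,C_r$ with
\[
\NE(X)=\NE(X)_{K_X+B+H\geq0}+\sum_{i=1}^r\R_{\geq0}[C_i].
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{DW}}]\label{thm:big_bpf}
Theorem~\ref{thm:bpf} holds when $B$ and $L$ are $\Q$-divisors and $L$ is big.
\end{theorem}

\begin{theorem}[{\cite[Theorems 9.27 and 9.33]{BMP}}]\label{thm:relative_bpf}
Let $(X,B)$ be a $\Q$-factorial klt threefold pair with $\Q$-boundary, and
$X\to T$ a projective contraction to an affine variety of positive dimension.
If a $\Q$-divisor $L$ is nef over $T$, and $L-(K_X+B)$ is nef and big over $T$,
then $L$ is semi-ample over $T$.
\end{theorem}

\section{Ruled surfaces and conic fibrations}\label{sec:ruled}

This section contains the two estimates that we will play against each other.
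Both come from classical surface theory.

\begin{lemma}\label{lem:RR}
Let $S$ be a normal projective surface over a field, and $M$ a nef $\Q$-Cartier
divisor with $M^2=0$. If some closed point $x\in S$ lies on no $M$-trivial
curve, then $K_S\cdot M\geq0$.
\end{lemma}

\begin{proof}
We may assume that $M$ is Cartier. Suppose that $K_S\cdot M<0$, and let $M_T$
be the pullback of $M$ to a resolution $T$. The divisor $K_T-mM_T$ has negative
intersection with the nef divisor $M_T$, so $h^2(T,mM_T)=0$ by duality.
Riemann--Roch gives
\[
h^0(S,mM)=h^0(T,mM_T)\geq\chi(\sO_T)-\tfrac m2K_S\cdot M,
\]
which tends to infinity with $m$. Hence for $m\gg0$ some member of $|mM|$
passes through $x$. All its components are $M$-trivial, since $M$ is nef and
$M^2=0$. This is a contradiction.
\end{proof}

The next lemma is a relative form of a computation in \cite{Har}.

\begin{lemma}\label{lem:ruled}
Let $T\to C$ be a morphism from a smooth projective surface to a smooth curve
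over an algebraically closed field, with general fibre $F\cong\PP^1$. If $N$ is
a $\Q$-divisor which is nef over $C$ and $N\cdot F=2$, then
\[
(2K_{T/C}+N)\cdot N\geq0.
\]
\end{lemma}

\begin{proof}
If $T$ is a $\PP^1$-bundle, then $K_{T/C}^2=0$ and $K_{T/C}+N$ is numerically a
multiple of $F$. So $(2K_{T/C}+N)\cdot N=(K_{T/C}+N)^2-K_{T/C}^2=0$.

Otherwise some fibre contains a $(-1)$-curve $E$, and $m=N\cdot E$ satisfies
$0\leq m\leq N\cdot F=2$. Let $\sigma:T\to T'$ contract $E$. Then
$N'=\sigma_*N$ is nef over $C$, and we have $N=\sigma^*N'-mE$ and
$K_{T/C}=\sigma^*K_{T'/C}+E$. Thus
\[
(2K_{T/C}+N)\cdot N=(2K_{T'/C}+N')\cdot N'+m(2-m),
\]
and we conclude by induction on the Picard number.
\end{proof}

We pass to threefolds by restricting to curves in the base. A prime divisor is
\emph{horizontal} if it dominates the base, and \emph{vertical} if not.

\begin{proposition}\label{prop:conic}
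Let $h:W\to Z$ be a morphism from a smooth projective threefold to a smooth
projective surface over an algebraically closed field, with general fibre
$F\cong\PP^1$. Let $D$ be a nef $\Q$-divisor on $Z$. Let $N\geq0$ be a
$\Q$-divisor on $W$ such that $N\cdot F=2$ and $h^*D\cdot N\cdot E\geq0$ for
every vertical prime divisor $E$. Then
\[
h^*D\cdot(2K_W+N)\cdot N\geq4K_Z\cdot D.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: We may assume that $N$ is nef on all but finitely many fibres.}

A vertical prime divisor $E$ with $h^*D|_E\equiv0$ contributes to none of the
intersection numbers in the statement, so we delete all such components from
$N$. A curve on which $N$ is negative lies in some remaining component $E$. If
$E$ is horizontal, only finitely many fibres of $E\to Z$ contain a curve. If
$E$ is vertical, then $P=h(E)$ is a curve with $D\cdot P>0$, and
\[
0\leq h^*D\cdot N\cdot E=(D\cdot P)\deg(N|_{E_\eta}),
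\]
where $E_\eta$ is the generic fibre of $E\to P$. As $E_\eta$ is an integral
curve, $N$ has non-negative degree on each of its geometric components. Hence
$N$ is nef on all but finitely many fibres of $E\to P$.

\emph{Step 2: Restriction to a curve.}

Since $N\cdot F=2$, the claim is that $h^*D\cdot(2K_{W/Z}+N)\cdot N\geq0$. With
$N$ now fixed, this expression is linear in $D$, and $D$ is a limit of ample
classes. So we may replace $D$ by a general member $C$ of a very ample linear
system. Then $C$ is a smooth curve, the fibres of $h$ over $C$ are one
dimensional, $N$ is nef on all of them, and $h$ is smooth over the generic
point of $C$. In particular the Cartier divisor $T_0=h^*C$ is an integral
surface whose singular locus does not dominate $C$.

Let $T$ be the minimal resolution of the normalisation of $T_0$. Because the
conductor is effective and the resolution is minimal, $K_{T_0}$ pulls back to
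$K_T+G$ with $G\geq0$ vertical over $C$. Adjunction for $T_0\subset W$ and
$C\subset Z$ turns this into $K_{W/Z}|_T\sim K_{T/C}+G$. Writing $N_T$ for the
pullback of $N$, we get
\[
h^*C\cdot(2K_{W/Z}+N)\cdot N=(2K_{T/C}+N_T)\cdot N_T+2G\cdot N_T\geq0
\]
by Lemma~\ref{lem:ruled} and the nefness of $N_T$ over $C$.
\end{proof}

\section{Goodness}\label{sec:goodness}

We now show that a divisor of nef dimension two comes from a big divisor on a
surface. This section and the next take place in the following situation.

\begin{setting}\label{setting}
The field $K$ is uncountable, separably closed and $F$-finite. The pair $(X,B)$
is a projective $\Q$-factorial klt threefold with $\Q$-boundary and
$H^0(X,\sO_X)=K$. The $\Q$-divisor $L$ is nef, and $A=L-(K_X+B)$ is ample.

Take $\pi:Y\to X$ and $\Theta$ from Theorem~\ref{thm:base_change}. Put
$L_Y=\pi^*L$ and $\Delta=\Theta+\pi^*B\geq0$, and choose
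$0\leq A_Y\sim_\Q\pi^*A$. Thus
\[
L_Y\sim_\Q K_Y+\Delta+A_Y.
\]
Let $f:Y^\circ\to U$ be the nef reduction map of $L_Y$.
\end{setting}

First we descend $L_Y$ to the base. The argument is standard and goes back to
Kawamata \cite{Kaw}; compare \cite[Lemma 9.25]{BMP}.

\begin{lemma}\label{lem:descend}
Suppose that $n(L_Y)=2$. After shrinking $U$, the map $f$ is smooth with fibres
$\PP^1$, and extends to a morphism $h:W\to Z$ of smooth projective varieties
$W\supset Y^\circ$ and $Z\supset U$, such that the birational map $\phi:W\to Y$
is a morphism and
\begin{enumerate}
\item $\phi^*L_Y\sim_\Q h^*D$ for a nef $\Q$-divisor $D$ on $Z$,
\item a very general point of $Z$ lies on no $D$-trivial curve.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic fibre of $f$ is a regular curve on which $L_Y$ has degree zero, and
so $K_Y$ has negative degree. It is therefore a conic, which is smooth as
$p\neq2$ \cite[Lemma 6.5]{CTX}, and $L_Y$ is $\Q$-linearly trivial on it.
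Shrink $U$ so that it is smooth and affine and $f$ is smooth. The morphism
$U\to\Hilb(Y)$ given by the fibres extends to some smooth projective surface
$Z\supset U$. For the moment let $W$ be the normalisation of the resulting flat
family over $Z$, with morphisms $\phi$ and $h$. All fibres of $h$ are connected
and one dimensional, so each vertical prime divisor maps onto a curve.

We have $\phi^*L_Y\sim_\Q G_0$ for a vertical $\Q$-divisor $G_0$. Let $D$ be
the smallest $\Q$-divisor on $Z$ for which $G=h^*D-G_0$ is effective. Then for
each curve $P\subset Z$, some component of $h^*P$ does not appear in $G$. If
$G\neq0$, the fibre over a general point of a curve in $h(\Supp G)$ therefore
meets $\Supp G$ without being contained in it. By connectedness, the same holds
for some component $\Gamma$ of this fibre. But then
$\phi^*L_Y\cdot\Gamma=-G\cdot\Gamma<0$, which is absurd. So $G=0$, and $D$ is
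nef because $h^*D$ is. Replacing $W$ by a resolution which is an isomorphism
over $Y^\circ$ gives (1).

If a $D$-trivial curve $P$ passes through $z\in U$, then $L_Y$ is numerically
trivial on the closure of the surface $f^{-1}(P\cap U)$. Every point of
$f^{-1}(z)$ then lies on an $L_Y$-trivial curve other than $f^{-1}(z)$. For
very general $z$ this contradicts Theorem~\ref{thm:nef_red}, proving (2).
\end{proof}

\begin{theorem}\label{thm:good}
If $n(L_Y)=2$, then the divisor $D$ of Lemma~\ref{lem:descend} is big.
\end{theorem}

\begin{proof}
Suppose that $D^2=0$. Then $L_Y^2$ has zero intersection with every divisor on
$Y$, and likewise for $L^2$ on $X$. By Lemma~\ref{lem:descend}(2) we have
$D\not\equiv0$, and Lemma~\ref{lem:RR} gives
\begin{equation}\label{eq:lower}
K_Z\cdot D\geq0.
\end{equation}

\emph{Step 1: Every horizontal prime divisor $S_Y$ on $Y$ satisfies
$L_Y\cdot S_Y^2>0$.}

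For very general $z\in U$, the set $S_Y\cap f^{-1}(z)$ is finite and non-empty.
A curve in $S_Y$ through one of its points dominates a curve in $Z$ through
$z$, and so is not $L_Y$-trivial by Lemma~\ref{lem:descend}. Let
$S=\pi(S_Y)$, a prime divisor on $X$. As $\pi$ is a homeomorphism, some closed
point of $S^\nu$ lies on no $L$-trivial curve of $S^\nu$. Hence
$K_{S^\nu}\cdot L|_{S^\nu}\geq0$ by Lemma~\ref{lem:RR}. Moreover $L|_S$ is nef
and not numerically trivial, so $L\cdot A\cdot S>0$.

Write $B=bS+B'$, where $0\leq b<1$ and $S$ is not a component of $B'$. Then
$K_X+S=L+(1-b)S-A-B'$ and $L\cdot B'\cdot S\geq0$. By \eqref{eq:adjunction},
\begin{align*}
0\leq K_{S^\nu}\cdot L|_{S^\nu}&\leq L\cdot(K_X+S)\cdot S\\
&=(1-b)L\cdot S^2-L\cdot(A+B')\cdot S<(1-b)L\cdot S^2.
\end{align*}
So $L\cdot S^2>0$. The claim follows, since $\pi^*S$ is a positive multiple of
$S_Y$.

\emph{Step 2: Applying the inequality for conic fibrations.}

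Split $\Delta=\Delta^h+\Delta^v$ into its horizontal and vertical parts, and
put $N=\Delta^h+A_Y$. Then
\[
K_Y\sim_\Q L_Y-N-\Delta^v,
\]
and so $N$ has degree $2$ on a general fibre of $f$. If $S_Y$ is a component of
$\Delta^h$ and $E$ is any prime divisor on $Y$, then
$L_Y\cdot S_Y\cdot E\geq0$. This follows from nefness of $L_Y$ when $E\neq S_Y$,
and from Step~1 when $E=S_Y$. Consequently
\begin{equation}\label{eq:positive}
L_Y\cdot N\cdot E\geq L_Y\cdot A_Y\cdot E\geq0
\quad\text{for every $\Q$-divisor $E\geq0$ on $Y$.}
\end{equation}
Taking $E=N$ and then $E=A_Y$ gives $L_Y\cdot N^2\geq L_Y\cdot A_Y^2>0$, where
we use $L_Y\not\equiv0$.

By \eqref{eq:positive} and the projection formula, Proposition~\ref{prop:conic}
applies to $\phi^*N$. Pushing its conclusion forward to $Y$, we find
\[
4K_Z\cdot D\leq L_Y\cdot(2K_Y+N)\cdot N
=-L_Y\cdot N^2-2L_Y\cdot N\cdot\Delta^v<0.
\]
This contradicts \eqref{eq:lower}.
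\end{proof}

\begin{corollary}\label{cor:ewm}
If $n(L_Y)$ is $1$ or $2$, then $L$ is EWM.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:keel}(2) and (3), it suffices to find a resolution
$\phi:W\to Y$ such that $\phi^*L_Y$ is EWM. If $n(L_Y)=2$, then $D$ is EWM by
Theorems~\ref{thm:good} and~\ref{thm:keel}(1), and hence so is
$h^*D\sim_\Q\phi^*L_Y$.

If $n(L_Y)=1$, choose $W$ so that $f$ induces a morphism from $W$ to a smooth
projective curve. Let $G$ be a very general fibre and $H$ an ample divisor on
$W$. The non-zero nef classes $\phi^*L_Y$ and $G$ satisfy
$\phi^*L_Y\cdot G\cdot H=0$, so they are proportional by the Hodge index
theorem. Since $G$ is semi-ample, $\phi^*L_Y$ is EWM.
\end{proof}

\section{Base point freeness}\label{sec:bpf}

We remain in Setting~\ref{setting}. Corollary~\ref{cor:ewm} supplies a base of
positive dimension. This base is only known to be an algebraic space, but what
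is left to prove is \'etale local on it.

\begin{proposition}\label{prop:ewm_semiample}
If $L$ is EWM and $L\not\equiv0$, then $L$ is semi-ample.
\end{proposition}

\begin{proof}
Let $g:X\to V$ be the associated map, so $\dim V>0$. Let $V'\to V$ be an
\'etale morphism from a connected affine scheme. Put $X'=X\times_VV'$, and let
$B'$ and $L'$ be the pullbacks of $B$ and $L$. As $V$ is separated, $X'$ is a
closed subscheme of $X\times_KV'$. Thus $g':X'\to V'$ is projective, and
$L'-(K_{X'}+B')$ is ample over $V'$. By flat base change $g'$ is a contraction,
so $X'$ is connected. Since $X'$ is \'etale over $X$, and log resolutions pull
back under \'etale morphisms, $(X',B')$ is a klt threefold pair. It follows
also that $V'$ is a normal variety, of dimension $\dim V>0$.

Theorem~\ref{thm:relative_bpf}, applied on a small $\Q$-factorialisation of
$X'$, shows that $L'$ is semi-ample over $V'$. It is also numerically trivial
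over $V'$, so the contraction it defines is $g'$ itself. Hence for some $m>0$
the divisor $mL'$ is pulled back from a line bundle on $V'$.

Finitely many such $V'$ cover $V$, and we choose one $m$ which works for all of
them, with $mL$ Cartier. Then $g_*\sO_X(mL)$ is a line bundle and
$g^*g_*\sO_X(mL)\to\sO_X(mL)$ is an isomorphism, as both assertions can be
checked on this cover. Now apply Theorem~\ref{thm:keel}(4).
\end{proof}

For the numerically trivial case we follow \cite[Proposition 6.2]{Wal} in
showing that the Albanese morphism contracts every extremal ray. There this
rests on a strengthening of the cone theorem which provides rational curves. We
avoid it by using Theorem~\ref{thm:big_bpf} for the birational rays.

\begin{proposition}\label{prop:trivial}
If $L\equiv0$, then $L\sim_\Q0$.
\end{proposition}

\begin{proof}
As $Y$ is normal and projective, $J=\Pic^0(Y)_{\mathrm{red}}$ is an abelian
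variety, dual to the target of the Albanese morphism $a:Y\to\Alb(Y)$, and a
multiple of $L_Y$ lies in $J$ (see \cite{Kle}). By
Theorem~\ref{thm:base_change} it is enough to prove that $J=0$, that is, that
$a$ is constant.

Since $-(K_X+B)\equiv A$, Theorem~\ref{thm:cone} with $H=\frac12A$ shows that
$\NE(X)=\NE(Y)$ is spanned by finitely many curves. Let $R$ be an extremal ray,
and choose a nef $\Q$-divisor $M$ on $X$ which vanishes exactly on $R$. (If
$\rho(X)=1$, take $M=0$.) Then $M-(K_X+B)$ is ample. We claim that $a$ contracts
a curve $\Gamma\subset Y$ spanning $R$.

If $M$ is not big, Theorem~\ref{thm:rational_curves} applied to $\pi^*M$
provides a rational curve in $R$, and $a$ contracts it. If $M$ is big, let
$\Gamma$ be any curve spanning $R$. Given $Q\in J(\overline K)$, write
$Q\sim_\Q\pi^*Q_X$ for a numerically trivial $\Q$-divisor $Q_X$ on $X$. Both
$M$ and $M+Q_X$ are semi-ample by Theorem~\ref{thm:big_bpf}. Their pullbacks to
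$\Gamma$ have degree zero and so are torsion, and hence $Q|_\Gamma$ is torsion.
The image of $J\to\Pic^0(\Gamma^\nu)$ is thus an abelian variety all of whose
$\overline K$-points are torsion. It is zero because $\overline K$ is
uncountable. Dually $\Alb(\Gamma^\nu)\to\Alb(Y)$ is zero, which proves the
claim.

The pullback of an ample divisor on $\Alb(Y)$ therefore vanishes on every
extremal ray. So it is numerically trivial, and $a$ is constant.
\end{proof}

\begin{theorem}\label{thm:bpf_setting}
In Setting~\ref{setting}, the divisor $L$ is semi-ample.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:big_bpf} and Proposition~\ref{prop:trivial} we may assume
that $L$ is neither big nor numerically trivial. Then $n(L_Y)$ is $1$ or $2$ by
Theorem~\ref{thm:rational_curves}, and the result follows from
Corollary~\ref{cor:ewm} and Proposition~\ref{prop:ewm_semiample}.
\end{proof}

\section{Arbitrary ground fields}\label{sec:fields}

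It remains to reduce the general statement to Setting~\ref{setting}.

\begin{proof}[Proof of Theorem~\ref{thm:bpf}]
\emph{Step 1: We may assume that $B$ is rational and $L-(K_X+B)$ is ample.}

By Kodaira's lemma there is $E\geq0$ such that $L-(K_X+B+\epsilon E)$ is ample
for all small $\epsilon>0$. Choose $\epsilon$ so that $(X,B+\epsilon E)$ is also
klt. Replace $B$ by $B+\epsilon E$, and then decrease its coefficients slightly
to make them rational.

\emph{Step 2: We may assume that $K$ is $F$-finite.}

As in \cite{DW}, choose a finitely generated subfield $K_0\subset K$ over which
$X$, the components of $K_X$, $B$ and $L$, and a log resolution of $(X,B)$ with
its exceptional prime divisors are all defined. Normality, regularity and
invertibility of sheaves descend along faithfully flat morphisms. So the model
of $X$ over $K_0$ is normal and $\Q$-factorial, and the log resolution descends
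to a log resolution with the same discrepancies. Nefness and ampleness are
insensitive to field extension. Thus the hypotheses hold over the $F$-finite
field $K_0$, and semi-ampleness there implies semi-ampleness over $K$.

\emph{Step 3: We may assume that $L$ is rational.}

Choose an ample $\Q$-divisor $H$ such that $L-(K_X+B+H)$ is ample, and let
$C_1,\dots,C_r$ be the curves of Theorem~\ref{thm:cone}. In the vector space
spanned by the components of $L$, the divisors which are non-negative on every
$C_i$ form a rational polyhedral cone containing $L$. Hence $L$ is a convex
combination of $\Q$-divisors $L_j$ in this cone, taken so near to $L$ that each
$L_j-(K_X+B+H)$ is ample. Each $L_j$ is then non-negative on
$\NE(X)_{K_X+B+H\geq0}$ as well, so it is nef. It suffices to prove that the
$L_j$ are semi-ample.

\emph{Step 4: Enlarging the field.}

Let $\{t_i\}_{i\in I}$ be uncountably many indeterminates, and let $K'$ be the
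separable closure of $K(t_i^{1/p^\infty}:i\in I)$. Then $K'$ is separable over
$K$, and $[K':K'^p]=[K:K^p]$ is finite. Separable field extensions preserve
normality, log resolutions and discrepancies. So each connected component $X'$
of $X\otimes_KK'$, with the pullback of $B$, is a klt threefold pair. The field
$H^0(X',\sO_{X'})$ is finite over $K'$, and hence is uncountable, separably
closed and $F$-finite.

Semi-ampleness of a $\Q$-divisor can be checked after a field extension, one
connected component at a time, and after pulling back to a small
$\Q$-factorialisation. Making these replacements and repeating Step~1 puts us
in Setting~\ref{setting}, where Theorem~\ref{thm:bpf_setting} applies.
\end{proof}

\end{document}
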